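# A short proof that δ-Tour has a constant-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The δ-Tour problem asks for a shortest tour that comes within distance δ of every point on every edge of a graph. Frei, Ghazy, Hartmann, Hörsch and Marx proved that it has a constant-factor approximation for every fixed 0 < δ < 3/2. We give a short, self-contained proof with a single algorithm: trim a depth-first search tree and correct its parities. We also recover all of their explicit ratios, and improve them for 0.58 ≤ δ < 3/2.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph on $n$ vertices. View each edge as a unit interval, and let $d$ be the shortest-path metric on all points of all edges. A *tour* is a finite cyclic sequence of points in which consecutive points lie on a common edge. It passes the segments between consecutive points, and its length $\ell$ is the sum of their lengths. Thus a tour may turn inside an edge, and it may be a single point. A *δ-tour* passes within distance δ of every point. The problem **δ-Tour** asks for a shortest δ-tour.

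### Previous results

Frei, Ghazy, Hartmann, Hörsch and Marx [1] introduced the problem. Their main theorem says that δ-Tour has a polynomial-time constant-factor approximation for every fixed $\delta\in(0,3/2)$. The problem is APX-hard in this range, and for fixed $\delta\ge 3/2$ it has no $o(\log n)$-approximation unless P = NP [2].

The proof in [1] is the only one we know. It develops a normal form for tours, three characterizations of when an edge is covered, and a discretization lemma based on half-integrality of the vertex cover polytope. It then treats six ranges of δ, using algorithms for the Chinese postman problem, metric TSP and graphic TSP, and the LP rounding of Könemann et al. [3] for the tour cover problem of Arkin, Halldórsson and Hassin [4].

### What is new

**Theorem 1.** For every $\delta\in(0,3/2)$, the algorithm of Section 3 is a polynomial-time $\rho(\delta)$-approximation for δ-Tour, with $\rho$ as in the table.

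| δ | ratio in [1] | $\rho(\delta)$ |
|---|---|---|
| $(0,1/6]$ | $1/(1-2\delta)$ | $1/(1-2\delta)$ |
| $(1/6,1/2)$ | $3/2$ | $3/2$ |
| $[1/2,33/40)$ | $1.4/(2-2\delta)$ | $2\delta+1/2$ |
| $[33/40,1)$ | $4$ | $2\delta+1/2$ |
| $[1,3/2)$ | $3/(3-2\delta)$ | $\max\{5/2,\ 3/(6-4\delta)\}$ |

This proves the main theorem of [1]. The ratio is the same for $\delta<1/2$ and strictly better for $\delta\ge0.58$. In between, the constant in [1] comes from graphic TSP, and Section 6 recovers it in one paragraph.

**Proposition 2.** An α-approximation for graphic TSP gives an $\alpha/(2-2\delta)$-approximation for δ-Tour when $1/2\le\delta<1$.

Taking $\alpha=7/5$ [5] gives the ratio of [1]. A recent preprint gives $\alpha=89/64$ [6].

The proof of Theorem 1 (Sections 2–5) needs no normal form, no discretization and no linear programming. It extracts one inequality, (3) below, from an arbitrary δ-tour. Its only external tool is minimum-weight perfect matching, and even that can be dropped at the cost of a factor 2. The appendix, which Theorem 1 does not need, also derives the $O(\log n)$ and $O(\log^3 n)$ bounds of [1] for large δ.

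**Borrowed ideas.** Using the inner vertices of a depth-first search tree as a vertex cover is due to Savage [7]. Parity correction is due to Edmonds and Johnson [8], and its analysis to Christofides [9] and Serdyukov [10]. The depths $1-2\delta$, $2-2\delta$ and $1-\delta$ used below, and the comparisons with postman and salesman tours, appear in [1].

### Conventions

If $G$ is a single edge, an optimal tour goes back and forth over a middle segment of length $\max\{0,1-2\delta\}$. So we assume $n\ge3$. Arithmetic with δ is taken to be exact.

A *peek of depth $t$* leaves a vertex, goes distance $t\le1$ along an edge, and returns. It has length $2t$. Write $t^+=\max\{t,0\}$ and set

$$\beta=(1-2\delta)^+,\qquad \sigma=\min\{1,(2-2\delta)^+\},\qquad s_v=\begin{cases}(1-\delta)^+&\text{if }\deg v=1,\\ \sigma&\text{if }\deg v\ge2.\end{cases}$$

Here deg always means degree in $G$. Note that $\beta+\sigma=(2-2\delta)^+$, $\beta\le\sigma$ and $s_v\le\sigma$.

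## 2. What every δ-tour must pay

Fix a δ-tour $T$, and let $h(p)$ be the distance from a point $p$ to the set of points that $T$ passes. If $T$ misses the interior of a subinterval $[p,q]$ of an edge, of length $g$, then

$$h(p)+g+h(q)\le2\delta. \tag{1}$$

Indeed, at distance $t$ from $p$ in this interval, $h$ equals $\min\{h(p)+t,\ h(q)+g-t\}$. Since $|h(p)-h(q)|\le g$, the two terms agree for some $t\in[0,g]$, and there both are at most δ.

**Lemma 3.** Let $\delta<3/2$. There are an ordinary closed walk $W$ in $G$, with vertex set $S\neq\emptyset$, and numbers $x_e\in[0,1]$ for $e\in E$, such that

$$\ell(W)+2\sum_e x_e\le\ell(T). \tag{2}$$

We have $x_e=0$ if $W$ uses $e$ or $e$ has no end in $S$. Moreover, with $X_v=\sum_{e\ni v}x_e$:

* **(a)** $x_e\ge\beta$ for every edge $e$ not used by $W$.
* **(b)** $X_v\ge s_v+(\deg v-1)\beta$ for every $v\notin S$.
* **(c)** If an edge $uv$ has no end in $S$, then $X_u+X_v\ge3-2\delta$ and $\delta>1/2$.

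*Proof.* Given $W$ and $x$, put $m_v=1$ for $v\in S$ and $m_v=\max_{e\ni v}x_e$ for $v\notin S$. We construct $W$ and $x$ so that (2) holds, $m_v<1$ for $v\notin S$, and

$$m_u+x_{uv}+m_v\ge3-2\delta\qquad\text{for every edge $uv$ not used by }W. \tag{3}$$

*Case 1: $T$ visits a vertex.* Cut $T$ at its visits to vertices. Each piece either crosses an edge, or enters an edge and returns to the same end. The crossings form $W$, which is a single vertex if there are none. For an edge $e$ not used by $W$, let $x_e$ be the length of the part of $e$ that $T$ passes. That part is passed at least twice, which gives (2). For $v\notin S$ we have $m_v<1$ and $h(v)\ge1-m_v$.

Consider an unused edge $uv$. If $x_{uv}=1$, both ends lie in $S$ and (3) is trivial. Otherwise the part that $T$ misses is an interval of length $1-x_{uv}$. Its endpoint on the side of $u$ lies on $T$ if $u\in S$, and is $u$ itself if $u\notin S$. Either way, this endpoint has $h\ge1-m_u$. The same holds on the side of $v$, so (1) gives (3).

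*Case 2: $T$ lies in the interior of an edge $ab$.* Say $h(a)\le h(b)$. Let $W$ be the single vertex $a$. Let $x_{ab}=1-h(a)-h(b)<1$, the length of the segment that $T$ passes, and let all other $x_e$ be zero. Then (2) holds.

Every vertex other than $a,b$ has $h\ge1+h(a)>1$. Hence $\delta>1$, and (3) holds for the edges at $a$. Any other edge $uv$ has $h(u)+1+h(v)\le2\delta<3$ by (1). So one of its ends is $b$, and $h(b)+2+h(a)\le2\delta$. This says $m_b\ge3-2\delta$, which gives (3).

*Consequences of (3).* Part (a) follows from $m_u,m_v\le1$. In (c) we have $x_{uv}=0$, so $3-2\delta\le m_u+m_v$. This sum is at most $X_u+X_v$ and less than 2.

For (b), choose $e\ni v$ with $x_e=m_v$. If $\deg v=1$, then (3) for $e$ gives $x_e\ge1-\delta$. Otherwise, (3) for a second edge $f\ni v$ gives $x_e+x_f\ge(2-2\delta)^+=\sigma+\beta$. Each further edge at $v$ contributes at least β by (a). ∎

An edge with $x_e>0$ has an end in $S$. Hence $\sum_{v\notin S}X_v\le\sum_e x_e$, and every $v\notin S$ with $X_v>0$ has a neighbor in $S$.

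## 3. The algorithm

Run the following steps for every root $r\in V$, and return the shortest tour found.

1. **Search.** Compute a depth-first search tree $F$ rooted at $r$. Write $p(w)$ for the parent of $w$, and call a vertex *inner* if it has a child. Every edge of $G$ joins a vertex to one of its ancestors. We call that ancestor, which is inner, the *upper end* of the edge.

2. **Trim.** Let $R$ consist of:
   * the subtree of $F$ on the inner vertices;
   * for each childless $w$, the segment of length $s_w$ from $p(w)$ toward $w$;
   * for each edge outside $F$, the segment of length β at its upper end.

3. **Correct parities.** Subdivide $G$ at the ends of these segments, so that $R$ is a tree in a weighted graph. Add to $R$ shortest paths along a minimum-weight perfect matching of its odd-degree nodes, and take an Euler tour.

Let τ be the length of the tour in step 3. It is a shortest closed walk of the subdivided graph that traverses all of $R$. Indeed, deleting one copy of $R$ from any such walk leaves a multigraph containing edge-disjoint paths that pair up the odd nodes of $R$.

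**The output is a δ-tour.** Consider an edge with upper end $u\in R$ and other end $w$. If $\deg w=1$, then $R$ misses only a final segment of length at most δ. Otherwise $R$ contains an initial segment of length at least β, and $d(w,R)\le1-\sigma$. So the rest of the edge lies on a walk with both ends in $R$ and length at most $(1-\beta)+(1-\sigma)\le2\delta$. Every point of that walk is within δ of $R$.

To bound τ we use the argument of Christofides and Serdyukov.

**Lemma 4.** Let $Q$ be a tree in the subdivided graph, $O$ its set of odd-degree nodes, and $T'$ any tour. Then $Q$ is traversed by a closed walk of length at most

$$\ell(Q)+\tfrac12\ell(T')+\sum_{v\in O}d(v,T').$$

*Proof.* Move each node of $O$ to a nearest point of $T'$. Of the two ways to pair these points consecutively around $T'$, one costs at most $\ell(T')/2$. Join the corresponding pairs of $O$ by shortest paths, add $Q$, and take an Euler tour. ∎

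From now on, $T$ is an arbitrary δ-tour, $W,S,x$ come from Lemma 3, and we consider a run with **root $r\in S$**. We show that $\tau\le\rho(\delta)\,\ell(T)$.

## 4. Analysis for δ < 1/2

Here $\sigma=1$ and $\beta=1-2\delta$. By (c), every edge has an end in $S$.

Adding to $W$ a round trip along every unused edge gives a closed walk that traverses all of $G$. By (a) and (2), its length is at most $\ell(T)/\beta$. Hence $\tau\le\ell(T)/(1-2\delta)$.

For the ratio $3/2$, extend $W$ to a tour $T'$ as follows. For each $v\notin S$, add a peek of depth $s_v$ from $p(v)\in S$ toward $v$. The tour now visits $r$ and every vertex of degree at least 2. On every edge not yet entered, add a peek of depth β from its upper end. Then:

* **$\ell(T')\le\ell(T)$.** The peeks on the edges at a vertex $v\notin S$ have total depth $s_v+(\deg v-1)\beta\le X_v$, by (b). A peek on an edge $e$ with both ends in $S$ has depth $\beta\le x_e$, by (a). Now apply (2).

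* **$T'$ passes every node of $R$.** A vertex of $G$ in $R$ is $r$ or has degree at least 2. A node of $R$ inside an edge either lies on an edge of $W$ or is the tip of a peek of $T'$.

* **$\ell(R)\le\ell(T')$.** We have $\ell(R)\le|S|-1+\sum_{v\notin S}s_v+\beta(|E|-n+1)$. The tour $T'$ spends at least 1 on each of the $|S|-1$ edges of a spanning tree of $W$, at least $s_v$ on the edge $p(v)v$ for each $v\notin S$, and at least β on each of the other $|E|-n+1$ edges.

Lemma 4 with $Q=R$ gives $\tau\le\frac32\ell(T)$.

## 5. Analysis for 1/2 ≤ δ < 3/2

Here $\beta=0$ and $\sigma=(2-2\delta)^+$. Put $\kappa=\max\{1,\,1/(3-2\delta)\}$, so that $\kappa(3-2\delta)=1+\sigma$. Define

$$y_v=\begin{cases}1&\text{if }v\in S,\\ \min\{1,\kappa X_v\}&\text{if }v\notin S,\end{cases}\qquad z_v=1-y_v,\qquad Y=\sum_{v\notin S}y_v\le\kappa\sum_e x_e.$$

By (b), $y_v\ge s_v$ for all $v$. Every inner vertex $v$ has $y_v\ge\sigma$, since it is the root or has degree at least 2. We claim that

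$$z_{p(w)}+s_w\le y_w\qquad\text{for every }w\ne r. \tag{4}$$

With $v=p(w)$, this says $y_v+y_w\ge1+s_w$. If $y_v=1$, use $y_w\ge s_w$. If $y_w=1$, use $y_v\ge\sigma\ge s_w$. Otherwise (c) gives $y_v+y_w=\kappa(X_v+X_w)\ge1+\sigma$. This proves (4).

**A comparison tour.** For each $v\notin S$ with $y_v>0$, add to $W$ a peek of depth $y_v$ toward $v$ from a neighbor in $S$. The resulting tour $T'$ has length $\ell(W)+2Y$, and $d(v,T')\le z_v$ whenever $y_v>0$. This bound also holds for an inner vertex with $y_v=0$, because by (4) its children have $y=1$ and so lie on $T'$.

Let $L$ be the set of childless vertices outside $S$, let $K=V\setminus L$, and let $O$ be the set of odd-degree vertices of the tree $F[K]$. We have just seen that $d(v,T')\le z_v$ for all $v\in K$.

A closed walk traversing $F[K]$, together with a peek of depth $s_w$ from $p(w)$ toward each $w\in L$, traverses $R$. Since $z_r=0$, Lemma 4 gives

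$$\tau\le\tfrac12\ell(W)+Y+A,\qquad\text{where }A=\sum_{v\in K\setminus\{r\}}(y_v+z_v)+\sum_{v\in O\setminus\{r\}}z_v+2\sum_{w\in L}s_w.$$

**Charging to children.** Let each $w\ne r$ pay its parent $z_{p(w)}$ if $w\in K$, and $2z_{p(w)}$ if $w\in L$. These payments cover all the $z$-terms of $A$. To see this, take $v\in K\setminus\{r\}$ with $z_v>0$.

* Since $v\notin S$ and $v\notin L$, it has a child. So it receives at least $z_v$.
* If $v\in O$, it has an even number of children in $K$. So it has two children in $K$ or a child in $L$, and it receives at least $2z_v$.

Therefore

$$A\le\sum_{w\in K\setminus\{r\}}\big(y_w+z_{p(w)}\big)+\sum_{w\in L}2\big(s_w+z_{p(w)}\big).$$

The term of each $w\notin S$ is at most $2y_w$, by (4). The term of each $w\in S\setminus\{r\}$ is $2-y_{p(w)}\le2-\sigma$. Since $|S|-1\le\ell(W)$, we get $A\le(2-\sigma)\ell(W)+2Y$. By (2),

$$\tau\le\big(\tfrac52-\sigma\big)\ell(W)+3\kappa\sum_e x_e\le\max\big\{\tfrac52-\sigma,\ \tfrac32\kappa\big\}\,\ell(T)=\rho(\delta)\,\ell(T).$$

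This completes the proof of Theorem 1. ∎

*Remark.* Since $\ell(R)\le\tau$, walking around the doubled tree $R$ in place of step 3 gives a $2\rho(\delta)$-approximation. So a constant factor needs nothing beyond depth-first search.

## 6. Proof of Proposition 2

Here $\sigma=2-2\delta\in(0,1]$. Let $U$ be the set of vertices of degree 1, let $H=G-U$, and let $\mathrm{tsp}(H)$ be the length of a shortest spanning closed walk of $H$. Compute an α-approximate such walk, and add a peek of depth $1/2$ toward each vertex of $U$. This is a $\frac12$-tour, hence a δ-tour, of length at most $\alpha(\mathrm{tsp}(H)+|U|)$.

By (b), every $v\notin S$ has $X_v\ge s_v>0$, and so has a neighbor in $S$. Add to $W$ a round trip of length 2 to each vertex of $V(H)\setminus S$, and then delete the round trips to the vertices of $U\cap S$. The resulting walk spans $H$, so

$$\mathrm{tsp}(H)+|U|\le\ell(W)+2|V(H)\setminus S|+|U\setminus S|=\ell(W)+\frac2\sigma\sum_{v\notin S}s_v\le\frac{\ell(T)}{\sigma}.\qquad∎$$

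For $\delta=1/2$ and $U=\emptyset$, this argument shows that δ-Tour is equivalent to graphic TSP, as observed in [1]. Any proof of the ratio $1.4$ must therefore use or reprove a graphic TSP result of that strength.

## Appendix. Large δ

The two other approximation results of [1] also follow without the discretization lemma. As in [1], we reduce to a finite covering problem, but a rounding that loses a factor 2 is enough. We do not track the constants in these bounds.

**Theorem 5 ([1]).** δ-Tour has an $O(\log n)$-approximation for every fixed $\delta\ge3/2$, and an $O(\log^3n)$-approximation when $\delta>0$ is part of the input.

We use two standard results about $k$ given subsets, called groups, of an $N$-point metric space.

* The greedy algorithm finds a set hitting all groups whose size is within a factor $1+\ln k$ of the minimum [11].
* A tree hitting all groups, of length within a factor $O(\log^2N\log k)$ of the minimum, can be found in polynomial time [12, 13, 14].

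*Proof.* By Theorem 1 we may assume $\delta\ge1$. We compete separately with two kinds of tours and return the better result.

*Tours within one edge $ab$.* Say $0\le h(a)\le h(b)$ and $h(a)+h(b)\le1$. The shortest tour with these values has length $2(1-h(a)-h(b))$. A vertex $u$ has $h(u)=h(a)+d(a,u)$ if $d(a,u)\le d(b,u)$, and $h(u)=h(b)+d(b,u)$ otherwise. The tour is a δ-tour exactly when $h(u)+1+h(v)\le2\delta$ for all other edges $uv$. So one two-variable linear program for each ordered edge finds the best such tour.

*Tours $T$ that visit a vertex.* Let $\gamma\in(0,1]$ be such that $2\delta+\gamma$ is an integer. Let $C$ consist of the vertices and the points at distance γ from an end of their edge. Take $W,S,x,m$ from Case 1 of Lemma 3, which used no bound on δ. Round each $m_v$ to

$$m'_v=\begin{cases}0&\text{if }m_v<\gamma/2,\\ \gamma&\text{if }\gamma/2\le m_v<1/2,\\ 1&\text{if }m_v\ge1/2.\end{cases}$$

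Then $m'_v\le2m_v$. The rounding preserves every inequality $m_v+m_w\ge t$ with $t\in\gamma+\mathbb Z$. Only two values of $t$ need checking. If $t=\gamma$, the larger term is at least $\gamma/2$. If $t=1+\gamma$, the larger term exceeds $1/2$ and the smaller is at least γ.

Let $D\subseteq C$ consist of $S$ and, for each $v\notin S$ with $m_v>0$, the tip of a peek of depth $m'_v$ from $S$ toward $v$. By (2), $D$ lies on a tour of length at most $2\ell(T)$, and $|D|-1\le\ell(T)/\gamma$.

Every point is within δ of $D$. This is clear on edges with an end in $S$. For any other edge $u_1u_2$, let $v_i$ be the last vertex on a shortest path from $u_i$ to $T$. Then $m_{v_i}>0$ and $h(u_i)\ge d(u_i,v_i)+1-m_{v_i}$. So (1) gives

$$m_{v_1}+m_{v_2}\ge d(u_1,v_1)+d(u_2,v_2)+3-2\delta.$$

The right side lies in $\gamma+\mathbb Z$, so the same holds for $m'$. Since $d(v_i,D)\le1-m'_{v_i}$, we get $d(u_1,D)+1+d(u_2,D)\le2\delta$, as required.

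For each point $p$, form the group $\{c\in C:d(p,c)\le\delta\}$. A ball meets an edge in at most two intervals, so there are $O(|E||C|)=O(n^4)$ distinct groups, computable in polynomial time. The set $D$ hits all groups, and every tour that hits all groups is a δ-tour. Doubling an approximately shortest tree that hits all groups therefore gives length $O(\log^3n)\,\ell(T)$.

For fixed δ, let $D'$ be the greedy hitting set. Greedy returns a single point if one suffices, so $|D'|-1\le O(\log n)(|D|-1)$. The closed δ-balls around $D'$ cover a connected space, so joining points of $D'$ at distance at most $2\delta$ gives a connected graph. Doubling a spanning tree of it gives a δ-tour of length at most $4\delta(|D'|-1)\le O((\delta/\gamma)\log n)\,\ell(T)$. ∎
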